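\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb N}
\newcommand{\game}{\mathcal G}
\newcommand{\sys}{\mathcal A}
\newcommand{\rec}{\mathcal R}
\newcommand{\mach}{\mathcal M}
\newcommand{\val}{\mathit{val}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Lose}{\mathit{Lose}}
\newcommand{\Force}{\mathit{Force}}
\newcommand{\hub}{\mathtt{hub}}
\newcommand{\out}{\mathtt{out}}

\title{Selective Termination in One-Counter Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the value of a \emph{one-counter stochastic game} cannot be
approximated when the objective is \emph{selective termination}, i.e., emptying
the counter in one of a given set of control states. For no
$0<\varepsilon<\frac12$ can an algorithm separate values at most $\varepsilon$
from values at least $1-\varepsilon$, and the values that occur are exactly the
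left-computably enumerable reals in $[0,1]$. First, we work with general
infinite games in which a player can keep returning to a \emph{finite
attractor}, and show that the value is determined by the sign of her gain in one
round, however small that gain is. Then, we make this sign the output of an
arbitrary computation, using a single counter. A finite attractor argument also
gives a positive result: almost-sure winning is decidable for selective
termination and for B\"uchi objectives.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
A one-counter stochastic game has finitely many control states and one counter
ranging over the natural numbers. At each control state, the next transition is
chosen by a controller (Player~0), by an adversary (Player~1), or at random, and
it changes the counter by at most one. Without the players, the model is
equivalent to the discrete-time quasi-birth-death processes of queueing
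theory~\cite{EWY10}. With them, it describes the control of an unbounded queue
in an environment that is partly random and partly hostile.

The basic objective is \emph{termination}: Player~0 wants the counter to reach
zero. In \emph{selective termination}, she wants this to happen in one of a
given set of control states. The second objective is needed as soon as it matters
how the queue becomes empty, and it is a special case of reachability in systems
with zero tests. Values can be irrational even without players, so the natural
quantitative task is to compute them up to a given error.

\paragraph{Previous work.}
One-counter Markov decision processes (MDPs) were studied in~\cite{BBEKW10},
where almost-sure selective termination is shown to be decidable. For games, it
is decidable whether the non-selective termination value is~1~\cite{BBE10}.
Br\'azdil, Bro\v zek, Etessami and Ku\v cera~\cite{BBEK13} proved that the
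non-selective termination value of a game can be approximated to any precision.
They left open whether selective termination values can be approximated, a
question they raised already for MDPs. Approximation was later extended to games
with energy-parity objectives~\cite{DM23}. In both results, the effect of
reaching zero is the same in all control states. For one-counter MDPs with zero
tests, qualitative parity objectives are listed as open in~\cite{MSTW17}.

The known lower bounds leave room for an approximation algorithm. Comparing the
termination value of a one-counter MDP exactly with a threshold is as hard as
the Positivity problem for linear recurrences~\cite{PB24}, yet that same value
can be approximated. Approximation is impossible for pushdown
MDPs~\cite{EY15}, but the reduction stores the input word of a probabilistic
automaton on the stack, and a counter stores only its length.

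Related to our approach is the work of Abdulla, Clemente, Mayr and
Sandberg~\cite{ACMS13} on parity games over lossy channel systems. It rests on a
\emph{finite attractor}, a finite set of states to which the play returns almost
surely. Under finite-memory strategies, such a set turns a positive probability
of winning, available everywhere, into probability one. No estimate of the
positive probability is needed. For effectively presented Markov chains, a finite
attractor also yields approximation algorithms~\cite{ABM07}, and this extends to
minimal reachability probabilities in MDPs~\cite{BBBFV}.

\paragraph{Our contribution.}
We settle the approximation problem for games in the negative
(Theorem~\ref{thm:main}). The trivial answer $\frac12$ has error at most
$\frac12$, and no algorithm guarantees any smaller error bound. Moreover, the
selective termination values are precisely the left-computably enumerable reals
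in $[0,1]$, so a single game can have an uncomputable value.

The proof has two parts. The first (Section~\ref{sec:restart}) is a restart
argument that resembles the attractor argument of~\cite{ACMS13}. Suppose that a game is played in
rounds, that an undecided round leads to a restart, and that Player~0 chooses
where the next round begins. Then the value exceeds $v$ exactly if, for some
starting point, she has a positive expected gain relative to $v$. The size of the
gain is irrelevant, because she can return to the same point until the game is
decided. In the second part (Sections~\ref{sec:rec}--\ref{sec:reduction}), we
build rounds in which the sign of the gain at counter value $n$ reports on step
$n-1$ of a counter machine. The difficulty is that games offer only monotone
operations, and that the simulation must be correct for a whole interval of
numbers $v$ at once.

Finally (Section~\ref{sec:as}), we use the attractor argument
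of~\cite{ACMS13}. We compute the almost-sure winning sets of one-counter stochastic games for
selective termination and B\"uchi objectives, which extends the result
of~\cite{BBEKW10} from MDPs to games. All our results hold for unrestricted
strategies.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
We abbreviate ``computably enumerable'' by c.e. A real number is
\emph{left-c.e.} if the set of rationals below it is c.e., or equivalently, if it
is the limit of a computable non-decreasing sequence of rationals. For a set $T$
of states, $\Diamond T$ and $\Box\Diamond T$ are the events that $T$ is visited
at least once and infinitely often, respectively.

\paragraph{Games.}
A \emph{game} $\game$ has a countable set $S$ of states, each of which belongs to
Player~0, belongs to Player~1, or is \emph{random}. Every state has a finite,
nonempty set of successors. A random state $s$ carries a distribution
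$P(s,\cdot)$ whose support is this set. A \emph{path} is a finite sequence of
states in which each state is a successor of the previous one, and a \emph{run}
is an infinite such sequence.

\paragraph{Strategies.}
A \emph{strategy} of a player maps each path ending in one of that player's
states to a distribution on the successors. It is \emph{memoryless} if it selects
one fixed successor for each state. A state $s$ and strategies $\sigma,\pi$ of
Players~0 and~1 determine a probability measure $\Pr_{s,\sigma,\pi}$ on runs.
Player~0 wins an objective \emph{almost surely (a.s.)} from $s$ if some $\sigma$
gives it probability~1 against every $\pi$.

\paragraph{Values.}
The \emph{value} of reaching $T\subseteq S$ from $s$ is
$\val(s,T):=\sup_\sigma\inf_\pi\Pr_{s,\sigma,\pi}(\Diamond T)$. For
$h:S\to\mathbb R$, let $(Bh)(s)$ be the maximum, the minimum, or the
$P(s,\cdot)$-average of $h$ over the successors of $s$, according as $s$ belongs
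to Player~0, belongs to Player~1, or is random. The next two lemmas are standard,
and their proofs are in the appendix.

\begin{lemma}
\label{lem:super}
Let $h:S\to[0,1]$ satisfy $h=1$ on $T$ and $Bh\le h$ outside $T$. Then Player~1
has a memoryless strategy $\pi$ with $\Pr_{s,\sigma,\pi}(\Diamond T)\le h(s)$ for
all $s$ and $\sigma$.
\end{lemma}

\begin{lemma}
\label{lem:horizon}
Let $h_0$ be the indicator function of $T$, and let $h_{k+1}$ equal $1$ on $T$
and $Bh_k$ elsewhere. From $s$, Player~0 can ensure that $T$ is reached within
$k$ steps with probability at least $h_k(s)$. The sequence $h_k(s)$ is
non-decreasing and converges to $\val(s,T)$.
\end{lemma}

Let $\Force(\game,T)$ be the set of states with $\val(s,T)>0$. By
Lemma~\ref{lem:horizon}, this is the winning set of Player~0 in the
non-stochastic reachability game in which she also moves at random states.

\paragraph{Traps and Attractors.}
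A set $X\subseteq S$ is a \emph{1-trap} if every Player~0 state in $X$ has a
successor in $X$, and every other state in $X$ has all its successors in $X$.
Deleting the states outside a 1-trap $X$ leaves a game $\game|X$. As
in~\cite{ACMS13}, an \emph{attractor} is a set that is reached with
probability~1 from every state and under all strategies.

\section{Restart Games}
\label{sec:restart}

In this section we describe games whose value is determined by a single round.
A \emph{restart game} is a game whose states are partitioned into a \emph{hub}
$H$, an \emph{interior} $I$, and two sets $\Win$ and $\Lose$, subject to the
conditions below. An \emph{entry} is a state in $I$ with a predecessor in $H$.
\begin{description}
\item[(R1)] Each state in $\Win\cup\Lose$ is its own only successor.
\item[(R2)] No run stays in $I$ forever.
\item[(R3)] No state in $H$ has a successor in $\Win$.
\item[(R4)] For each entry $e$, Player~0 has a memoryless strategy which ensures,
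from every state in $H$, that a.s.\ the run leaves $H$ and its first state
outside $H$ is $e$.
\end{description}

\paragraph{Gains.}
Let $v\in[0,1]$. We value a return to the hub at $v$, and measure all outcomes
relative to this number. Formally, the \emph{gain} $g_v:S\to[-v,1-v]$ is given by
\[
g_v=1-v \text{ on } \Win,\qquad g_v=-v \text{ on } \Lose,\qquad
g_v=0 \text{ on } H,\qquad g_v=Bg_v \text{ on } I.
\]
By (R2) and K\"onig's lemma, the paths inside $I$ from any given state have
bounded length. Hence these equations define $g_v$ uniquely. The next lemma shows
that only the signs of the gains at the entries matter.

\begin{lemma}
\label{lem:restart}
Let $s\in H$ and $v\in[0,1]$.\\
(i) If $g_v(e)\le0$ for all entries $e$, then Player~1 has a memoryless strategy
$\pi$ with $\Pr_{s,\sigma,\pi}(\Diamond\Win)\le v$ for all $\sigma$.\\
(ii) If $g_v(e)=\gamma>0$ for some entry $e$, then Player~0 has a memoryless
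strategy $\sigma$ with $\Pr_{s,\sigma,\pi}(\Diamond\Win)\ge v+\gamma$ for all
$\pi$.
\end{lemma}

\begin{proof}
(i) Let $h:=v+g_v$. This function takes values in $[0,1]$, equals $1$ on $\Win$,
and satisfies $Bh=h$ on $I\cup\Lose$. By (R3), a successor of a hub state is a hub
state, an entry, or a state in $\Lose$. At each of these, $h\le v$. Thus
$Bh\le v=h$ on $H$, and Lemma~\ref{lem:super} applies.

(ii) In $H$, let $\sigma$ be the strategy for $e$ from (R4). In $I$, let it choose
a successor of maximal gain. Fix any $\pi$. A \emph{round} begins when the run
moves from $H$ to $e$, and ends when it next leaves $I$. Consider any history at
which a round begins, and let $w$ and $l$ be the conditional probabilities that
this round ends in $\Win$ and in $\Lose$. The round has bounded length, and $g_v$
does not decrease in expectation in any of its steps. Therefore
\begin{equation}
\label{eq:round}
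(1-v)\,w-v\,l\;\ge\;\gamma .
\end{equation}
In particular $w\ge\gamma$, so the probability of more than $k$ rounds is at most
$(1-\gamma)^k$. By (R4), there is a.s.\ a first round, and a round that ends in
$H$ is a.s.\ followed by another. Hence a.s.\ some round ends in
$\Win\cup\Lose$.

Let $w_k$ and $l_k$ be the probabilities that there is a $k$-th round and that it
ends in $\Win$ and in $\Lose$, respectively. We have shown that
$\sum_k(w_k+l_k)=1$. By~\eqref{eq:round}, the number $(1-v)w_k-vl_k$ is
non-negative for all $k$, and it is at least $\gamma$ for $k=1$. Summing over $k$
gives $\sum_kw_k-v\ge\gamma$.
\qed
\end{proof}

Together, the two parts characterize the value.

\begin{theorem}
\label{thm:restart}
In a restart game, for $s\in H$ and $v\in[0,1]$, we have $\val(s,\Win)>v$ iff
$g_v(e)>0$ for some entry $e$.
\end{theorem}

\paragraph{Remark.}
Once $\sigma$ is fixed in part~(ii), the single state $e$ and the two outcomes
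form an attractor. The step from ``positive probability in each round'' to
``almost surely'' is then like the one used in~\cite{ACMS13}, and we carry the
inequality~\eqref{eq:round} through it. Restarts have been used before to turn a
ratio of small probabilities into a probability, both for probabilistic
automata~\cite{CL89} and for conditional probabilities in finite
MDPs~\cite{BKKM14}.

\section{Monotone Recurrences}
\label{sec:rec}

Gains are obtained from the two numbers $1-v$ and $-v$ by maxima, minima and
non-negative linear combinations. We show that these operations can simulate a
counter machine without knowing $v$.

\paragraph{Recurrences.}
A \emph{monotone recurrence} $\rec$ consists of a finite set $R$ of
\emph{registers}, a subset $R^+\subseteq R$, a register $\out\in R\setminus R^+$,
and an expression $E_x$ for each $x\in R$. Expressions are built from registers by
$\max$, $\min$, addition, and multiplication by positive rationals. Given
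$v\in[0,1]$, the content $x[n]$ of register $x$ at time $n$ is defined by
\[
x[0]:=\begin{cases}1-v&\text{if }x\in R^+,\\-v&\text{otherwise,}\end{cases}
\qquad\qquad
x[n+1]:=E_x\bigl((y[n])_{y\in R}\bigr).
\]
We say that $\rec$ \emph{accepts} $v$ if $\out[n]>0$ for some $n\ge1$.

\paragraph{Enumerators.}
An \emph{enumerator} $\mach$ is a deterministic counter machine that prints
numbers. It has finitely many locations, among them an initial location and a
\emph{print location}. It has counters $k_1,\dots,k_d$ over $\nat$ and a variable
$r\in[0,1]$, all initially $0$. A \emph{rule} $\rho$ consists of
\begin{itemize}
\item a source location and a target location;
\item a test, which is $\mathit{true}$, or $k_j=0$, or $k_j>0$;
\item a vector $\Delta^\rho\in\mathbb Z^d$ that is added to the counters; and
\item one of the assignments $r:=r$, \ $r:=0$, \ $r:=r/2$, \ $r:=(r+1)/2$.
\end{itemize}
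A rule is \emph{enabled} if the machine is at its source and its test holds. There
are finitely many rules. We require that exactly one is enabled at each step of the
computation, and that it leaves the counters non-negative. Whenever $\mach$ is at
the print location, it \emph{prints} $r$. Let $\sup\mach$ be the supremum of the
printed numbers, or $0$ if there are none.

Counter machines simulate Turing machines~\cite{Min67}. A binary fraction
$0.a_1\cdots a_m$ can be placed in $r$ by resetting $r$ and then executing
$r:=(r+a_i)/2$ for $i=m,\dots,1$. So, from an index of a c.e.\ set of dyadic
rationals in $[0,1)$, one can construct an enumerator that prints exactly this
set.

\paragraph{Construction.}
Fix an enumerator $\mach$ and an integer $K\ge2$, and let $\beta:=4K^2$. We
represent ``true'' by $1-v$ and ``false'' by $-v$. Each counter is stored twice, as
an exponent of $\beta$ in a positive register and in a negative one. The positive
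copy can certify that the counter is zero, and the negative copy that it is not.

The registers are $t$, $f$, $z$, $\out$, a register $b_\ell$ for each location
$\ell$, and registers $x_j,y_j$ for each counter $k_j$. The set $R^+$ consists of
$t$, all $x_j$, and the register $b_\ell$ of the initial location. For a rule
$\rho$ with source $\ell$, define the expressions
\[
T_\rho:=\begin{cases}
t&\text{if the test is }\mathit{true},\\
4K\,x_j+2f&\text{if the test is }k_j=0,\\
4K\,y_j+2t&\text{if the test is }k_j>0,
\end{cases}
\qquad\qquad G_\rho:=\min(b_\ell,T_\rho).
\]
Given one expression $e_\rho$ for each rule $\rho$, let
\[
\mathrm{sel}_\rho(e_\rho):=\max_\rho\,\min(G_\rho,e_\rho).
\]
Let $L_{\rho,\ell}$ be $t$ if $\ell$ is the target of $\rho$, and $f$ otherwise.
Let $Z_\rho$ be $z$, $f$, $(z+f)/2$ or $(z+t)/2$, for the four assignments in the
order listed above. The recurrence $\rec(\mach,K)$ is given by
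\[
\begin{array}{lll}
E_t:=t, & E_f:=f, & E_{b_\ell}:=\mathrm{sel}_\rho(L_{\rho,\ell}),\\[3pt]
E_{x_j}:=\mathrm{sel}_\rho(\beta^{-\Delta^\rho_j}x_j),\quad &
E_{y_j}:=\mathrm{sel}_\rho(\beta^{-\Delta^\rho_j}y_j),\quad &
E_z:=\mathrm{sel}_\rho(Z_\rho),\\[3pt]
E_\out:=\min(b_{\mathit{print}},z).
\end{array}
\]

\begin{lemma}
\label{lem:simulation}
Let $\frac1K\le v\le1-\frac1K$. Then $\rec(\mach,K)$ accepts $v$ iff
$v<\sup\mach$.
\end{lemma}

\begin{proof}
Write $p:=1-v$, so that $p,v\in[\frac1K,1]$. We prove by induction on $n$ that the
registers at time $n$ encode the configuration of $\mach$ after $n$ steps, in the
following sense:
\begin{equation}
\label{eq:inv}
\begin{gathered}
t=p,\qquad f=-v,\qquad x_j=p\,\beta^{-k_j},\qquad y_j=-v\,\beta^{-k_j},\qquad
z=r-v,\\
b_\ell=p\text{ if $\ell$ is the current location, and }b_\ell=-v
\text{ otherwise.}
\end{gathered}
\end{equation}
For $n=0$, this holds by the choice of $R^+$. Assume it at time $n$.

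We first evaluate the tests. If $k_j=0$, then
\[
4Kx_j+2f=4Kp-2v\ge2\ge p,\qquad 4Ky_j+2t=-4Kv+2p\le-2\le-v .
\]
If $k_j>0$, then $4K\beta^{-k_j}\le\frac1K\le\min(p,v)$, and so
\[
4Kx_j+2f\le\tfrac1K-2v\le-v,\qquad 4Ky_j+2t\ge-\tfrac1K+2p\ge p .
\]
Thus $T_\rho\ge p$ if the test of $\rho$ holds, and $T_\rho\le-v$ if it fails. It
follows that $G_{\rho^*}=p$ for the enabled rule $\rho^*$, and $G_\rho\le-v$ for
every other rule. Consequently,
\begin{equation}
\label{eq:sel}
\mathrm{sel}_\rho(e_\rho)=e_{\rho^*}\qquad\text{whenever }-v\le e_{\rho^*}\le p .
\end{equation}
Indeed, the term for $\rho^*$ in the maximum equals $e_{\rho^*}$, and all other
terms are at most $-v$.

Let $k_j'$ and $r'$ be the values after $\rho^*$ is executed. The expressions for
$\rho^*$ in $E_{x_j}$ and $E_{y_j}$ evaluate to $p\beta^{-k_j'}$ and
$-v\beta^{-k_j'}$. The four possible expressions $Z_{\rho^*}$ evaluate to
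\[
r-v,\qquad 0-v,\qquad \tfrac r2-v,\qquad \tfrac{r+1}2-v,
\]
which is $r'-v$ in each case. Since $k_j'\ge0$ and $r'\in[0,1]$, all these numbers
lie in $[-v,p]$, and so does $L_{\rho^*,\ell}$. By~\eqref{eq:sel}, the
invariant~\eqref{eq:inv} holds at time $n+1$.

By~\eqref{eq:inv}, we have $\out[n+1]>0$ iff, after $n$ steps, $\mach$ is at the
print location and $r>v$. Hence $v$ is accepted iff some printed number exceeds
$v$.
\qed
\end{proof}

\paragraph{Remark.}
Simulating machines by piecewise linear maps with saturation is a classical
technique~\cite{SS95}, and so is the removal of negation by keeping two copies of
each signal~\cite{Gol77}. The closest use of such ideas for stochastic systems
that we know is~\cite{BKNPS19}, where bounded computations are encoded in exact
value iteration for finite MDPs. There, the simulation starts from one prescribed
vector. Here it must tolerate any ratio $(1-v):v$ in a large range, for an
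unbounded number of steps. It does so because the control part of the simulation
adds numbers of opposite signs only inside the tests $T_\rho$, and the sizes of
these sums never reach a register.

\section{One-Counter Systems}
\label{sec:oc}

A \emph{one-counter stochastic game (OC-SSG)} $\sys$ has a finite set $Q$ of
\emph{control states}, each of which belongs to one of the players or is random.
It has \emph{positive transitions}
$\delta_{>0}\subseteq Q\times\{-1,0,1\}\times Q$ and \emph{zero transitions}
$\delta_{=0}\subseteq Q\times\{0,1\}\times Q$. Every control state has an outgoing
transition of each kind. At a random control state, the outgoing transitions of
each kind carry positive rational probabilities that sum to~1.

The states of the induced game are the \emph{configurations}
$(q,n)\in Q\times\nat$, and we call $n$ the \emph{level}. The configuration $(q,n)$
has the same owner as $q$. Its successors are the configurations $(q',n+a)$ with
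$(q,a,q')\in\delta_{>0}$ if $n>0$, and with $(q,a,q')\in\delta_{=0}$ if $n=0$.

Given $q\in Q$ and $F\subseteq Q$, make all configurations at level~0 absorbing.
The \emph{selective termination value} is
$\val(\sys,q,F):=\val((q,1),F\times\{0\})$ in the resulting game. The zero
transitions play no role in it. The case $F=Q$ is non-selective termination.

\section{From Recurrence to Game}
\label{sec:reduction}

We now combine Sections~\ref{sec:restart} and~\ref{sec:rec} to prove our main
result.

\begin{theorem}
\label{thm:main}
(a)~For every rational $0<\varepsilon<\frac12$, it is undecidable whether
$\val(\sys,q,F)\ge1-\varepsilon$, even under the promise that otherwise
$\val(\sys,q,F)\le\varepsilon$.\\
(b)~A number in $[0,1]$ is the selective termination value of some OC-SSG iff it
is left-c.e.\\
(c)~The problem ``$\val(\sys,q,F)>\frac12$'' is $\Sigma^0_1$-complete, and the
problem ``$\val(\sys,q,F)\ge\frac12$'' is $\Pi^0_2$-complete.
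\end{theorem}

We first turn a recurrence into a restart game with one counter
(Lemma~\ref{lem:game}). We then derive the theorem, and finally transfer
part~(a) to some restricted classes of games
(Corollaries~\ref{cor:restricted} and~\ref{cor:weights}).

\paragraph{The Game of a Recurrence.}
Let $\rec$ be a monotone recurrence. Addition and multiplication by positive
numbers distribute over $\max$ and $\min$, and $\min$ distributes over $\max$. So we
can effectively rewrite each expression as
\[
E_x=\max_{i}\,\min_{j}\,\sum_{y\in R}a_{x,i,j,y}\,y ,
\]
with rational $a_{x,i,j,y}\ge0$. The finite range of $i$ depends on $x$, and that
of $j$ on $x$ and $i$. Choose a rational $c>0$ such that
$c\sum_ya_{x,i,j,y}\le\frac12$ for all $x,i,j$. The OC-SSG $\sys(\rec)$ has the
following control states and positive transitions.
\begin{itemize}
\item The state $\hub$ belongs to Player~0. Its transitions are $(\hub,1,\hub)$,
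$(\hub,-1,\hub)$ and $(\hub,0,\out)$.
\item Each register $x$ is a state of Player~0. She moves to some $(x,i)$ without
changing the counter.
\item Each pair $(x,i)$ is a state of Player~1. He moves to some $(x,i,j)$ without
changing the counter.
\item Each triple $(x,i,j)$ is random. For each register $y$, with probability
$c\,a_{x,i,j,y}$ the play moves to $y$ and the counter is decremented. With the
remaining probability, the play moves to $\hub$ and the counter is unchanged.
\end{itemize}

\begin{lemma}
\label{lem:game}
For every $v\in[0,1]$, we have $\val(\sys(\rec),\hub,R^+)>v$ iff $\rec$ accepts
$v$.
\end{lemma}

\begin{proof}
Let $\Win:=R^+\times\{0\}$, let $\Lose$ be the rest of level~0, let
$H:=\{(\hub,n)\mid n\ge1\}$, and let $I$ consist of all other configurations.
Conditions (R1) and (R3) are immediate. Inside $I$, the counter decreases every
three steps and never increases, which gives (R2). The entries are the
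configurations $(\out,n)$ with $n\ge1$. For (R4), Player~0 moves the counter
directly to $n$ and then goes to $\out$. So this is a restart game.

We claim that $g_v(x,n)=c^n\,x[n]$ for all registers $x$ and all $n$. For $n=0$,
this follows from the choice of $\Win$. Since the gain is $0$ on $H$, the induction
step is
\[
g_v(x,n+1)=\max_i\,\min_j\,\sum_yc\,a_{x,i,j,y}\;c^n\,y[n]=c^{n+1}\,x[n+1].
\]
Hence some entry has positive gain iff $\rec$ accepts $v$, and
Theorem~\ref{thm:restart} applies.
\qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Let $V(\mach,K)$ be the value in Lemma~\ref{lem:game} for $\rec=\rec(\mach,K)$. The
game is computable from $\mach$ and $K$. Lemmas~\ref{lem:simulation}
and~\ref{lem:game} give
\begin{equation}
\label{eq:key}
V(\mach,K)>v\iff\sup\mach>v\qquad\text{for all }v\in[\tfrac1K,1-\tfrac1K].
\end{equation}

(a) Take $K\ge1/\varepsilon$. For $e\in\nat$, let $\mach_e$ add $e$ to its first
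counter in one step and then run a fixed universal counter machine. If that machine
halts, $\mach_e$ enters an endless loop in which it executes $r:=(r+1)/2$ and
prints. Thus $\sup\mach_e=1$ if the universal machine halts on $e$, and
$\sup\mach_e=0$ otherwise. By~\eqref{eq:key}, $V(\mach_e,K)>1-\frac1K$ in the first
case and $V(\mach_e,K)\le\frac1K$ in the second.

(b) By Lemma~\ref{lem:horizon}, every selective termination value is the limit of a
non-decreasing sequence of rationals that is computable from the game. Conversely,
let $\alpha\in[0,1]$ be left-c.e. The cases $\alpha=0$ and $\alpha=1$ are trivial.
Otherwise, choose $K$ with $\frac1K<\alpha<1-\frac1K$, and let $\mach$ print the
dyadic rationals in $[0,\alpha)$. By~\eqref{eq:key}, $V(\mach,K)$ exceeds every
$v\in[\frac1K,\alpha)$ and does not exceed $\alpha$. So it equals $\alpha$.

(c) The sequence from Lemma~\ref{lem:horizon} shows that ``$\val>u$'' is in
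$\Sigma^0_1$, uniformly in the rational $u$. This gives both upper bounds. The
reduction in (a) gives $\Sigma^0_1$-hardness. It is $\Pi^0_2$-complete to decide
whether a given c.e.\ set is infinite. Let $\mach$ enumerate such a set, and print
$\frac12-2^{-i-1}$ on finding its $i$-th element. By~\eqref{eq:key}, $V(\mach,4)$
equals $\frac12$ if the set is infinite, and is smaller otherwise.
\qed

\paragraph{Restricted Games.}
The strategies in Lemma~\ref{lem:restart} are memoryless. Hence
Theorem~\ref{thm:main}(a) is unaffected if the players are limited to
finite-memory strategies, as they are in~\cite{ACMS13}. It also survives the
following restrictions on the game.

\begin{corollary}
\label{cor:restricted}
Theorem~\ref{thm:main}(a) holds in each of the following cases:\\
(i) the control states, transitions, $q$ and $F$ are fixed, and only the
probabilities are given as input;\\
(ii) every random choice is a fair coin toss;\\
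(iii) the objective is to reach $F\times\{0\}$ in an OC-SSG with zero transitions,
and the finite set $Q\times\{0\}$ is an attractor.
\end{corollary}

\begin{proof}
(i) In $\rec(\mach_e,K)$, the numbers $e$ and $K$ affect only the sizes of positive
coefficients. The probability of moving to $\hub$ is always positive. So the
underlying graph does not depend on $e$ or $K$.

(ii) Take $K$ and $1/c$ to be powers of two. Then all probabilities are dyadic, and
each random state can be replaced by a finite tree of fair coin tosses.

(iii) Add a Player~0 state $\mathtt{reset}$ and a random state $\mathtt{up}$, and
redirect all transitions from the triples $(x,i,j)$ into $\hub$ to
$\mathtt{reset}$. The state $\mathtt{reset}$ decrements the counter until it is
zero, and then moves to $\hub$. At every level, $\hub$ now offers only the choice
between $\out$ and $\mathtt{up}$. From $\mathtt{up}$, with probability $\frac12$
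each, the play increments the counter and returns to $\hub$, or moves to
$\mathtt{reset}$. All other control states are absorbing at level~0.

Under any strategies, the play a.s.\ reaches level~0 or $\mathtt{reset}$, so
$Q\times\{0\}$ is an attractor. We again have a restart game, now with
$H=\{\hub,\mathtt{up},\mathtt{reset}\}\times\nat$. To get to the entry $(\out,n)$,
Player~0 chooses $\mathtt{up}$ at all levels other than $n$. Each attempt from
$(\hub,0)$ succeeds with probability $2^{-n}$, so (R4) holds. The entries and their
gains are unchanged, and therefore so is the value.
\qed
\end{proof}

The counter need not even be tested during the play.

\begin{corollary}
\label{cor:weights}
Theorem~\ref{thm:main}(a) holds for finite stochastic games with edge weights in
$\{-1,0,1\}$, where Player~0 wants to reach a given absorbing target with total
weight exactly~0.
\end{corollary}

\begin{proof}
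Read the positive transitions of $\sys(\rec)$ as weighted edges, so that
configurations range over $Q\times\mathbb Z$, and start at $(\hub,0)$. Add the
target, and a Player~0 state $\mathtt{check}$ with a loop of weight $-1$ and an edge
of weight $0$ to the target. She surely wins from $(\mathtt{check},n)$ if $n\ge0$,
and loses otherwise. Whenever the play enters a register $x$, first let Player~1
divert it to $\mathtt{check}$ if he wishes, with weight $0$ if $x\in R^+$ and weight
$-1$ otherwise. If he declines and $x\in R^+$, let Player~0 divert it to the target
with weight $0$ if she wishes.

At a level $n>0$, whoever diverts the play loses, so these moves can be ignored.
Entering $x$ at a level $n\le0$ is won by Player~0 if $n=0$ and $x\in R^+$, and by
Player~1 otherwise. After making these configurations absorbing, we have a restart
game with hub $\{\hub\}\times\mathbb Z$ and the same entry gains as in
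Lemma~\ref{lem:game}.
\qed
\end{proof}

\section{Almost-Sure Winning}
\label{sec:as}

Fix an OC-SSG $\sys$, its induced game $\game$, and a set $C\subseteq Q$. We also
write $C$ for $C\times\nat$. Let $W$ be the set of configurations from which
Player~0 a.s.\ wins the B\"uchi objective $\Box\Diamond C$. Selective termination is
a special case: let the zero transitions lead from $F$ to an absorbing control
state, which is the only element of $C$, and from the other states to a second
absorbing state.

For a set $X$ of configurations, let $X_n:=\{q\mid(q,n)\in X\}$. A \emph{candidate}
is a triple $(X,m,\ell)$ with $m\ge0$, $\ell\ge1$ and $m+\ell\le2^{|Q|}$, such that
$X_{n+\ell}=X_n$ for all $n\ge m$. There are finitely many candidates. The next
lemma follows the periodicity argument given for MDPs in~\cite{BBEKW10}.

\begin{lemma}
\label{lem:periodic}
There are $m$ and $\ell$ such that $(W,m,\ell)$ is a candidate.
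\end{lemma}

The game need not have a finite attractor. Instead, we ask that Player~0 can use the
levels up to $m$ as one, as long as $C$ is not visited. A candidate $(X,m,\ell)$ is
\emph{good} if
\begin{description}
\item[(G1)] $X$ is a 1-trap;
\item[(G2)] in $\game|X$, from each $(q,n)\in X$ with $n>m$, the value of reaching
$C$ or level $n-1$ is~1; and
\item[(G3)] each $(q,n)\in X$ with $n\le m$ lies in $\Force(\game|X,C\cap X)$.
\end{description}

\begin{lemma}
\label{lem:good}
$W$ is the union of the sets $X$ over all good candidates $(X,m,\ell)$.
\end{lemma}

\begin{proof}
The objective does not depend on finite prefixes. Hence an a.s.\ winning strategy
never leaves $W$, and $W$ is a 1-trap. Such a strategy also reaches $C$ a.s. So the
candidate from Lemma~\ref{lem:periodic} is good.

Conversely, let $(X,m,\ell)$ be good, and consider $\game|X$. There are finitely
many configurations at levels up to $m$. By (G3) and Lemma~\ref{lem:horizon}, there
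is a single $\eta>0$ such that, from each of them, Player~0 can reach $C$ with
probability at least $\eta$ in a bounded number of steps. From a level $n>m$,
applying (G2) $n-m$ times shows that reaching $C$ or level $m$ has value~1. By
Lemma~\ref{lem:horizon}, she can do this with probability at least $\frac12$ within
a number of steps that depends only on the starting configuration.

So from every configuration in $X$, she has an attempt of bounded length that stays
in $X$ and visits $C$ with probability at least $\eta/2$, whatever Player~1 does.
She makes such attempts forever, with one extra step inside $X$ between consecutive
attempts. Almost surely, infinitely many of them succeed. Thus $X\subseteq W$.
\qed
\end{proof}

\paragraph{Computability.}
We use two known results. It is decidable whether the non-selective termination
value $\val(\sys,q,Q)$ of an OC-SSG is~1~\cite{BBE10}. The winner of a non-stochastic
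reachability game from a given configuration of a pushdown system, and hence of a
one-counter system, is computable~\cite{Wal01}.

\begin{lemma}
\label{lem:decide}
It is decidable whether a candidate is good.
\end{lemma}

\begin{proof}
By periodicity, it suffices to check (G1) on the levels up to $m+\ell$. Suppose that
it holds.

For (G2), form an OC-SSG whose control states are the pairs $(q,n\bmod\ell)$ with
$n\ge m$ and $q\in X_n$. Its positive transitions are those of $\sys$, with the
residue updated, as far as they lead to such pairs. By (G1), this removes only moves
of Player~0 and leaves her at least one. At each pair with $q\in C$, replace the
outgoing transitions by a single decrementing loop. Then (G2) holds iff every
control state of the new game has non-selective termination value~1.

For (G3), note that $\game|X$ is itself induced by an OC-SSG. It keeps $\min(n,m)$
and $n\bmod\ell$ in the control state, and $\max(n-m,0)$ in the counter. So (G3)
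amounts to finitely many non-stochastic reachability games on a one-counter system.
\qed
\end{proof}

Testing all candidates gives the following.

\begin{theorem}
\label{thm:as}
For OC-SSGs with B\"uchi or selective termination objectives, the set of
configurations from which Player~0 wins almost surely is ultimately periodic in the
counter value, and it is effectively computable.
\end{theorem}

\section{Conclusions and Discussion}

For selective termination in one-counter stochastic games, almost-sure winning is
decidable, while the value admits no non-trivial approximation. Both results come
from repeating an attempt from finitely many configurations until it has an
outcome.

The reduction depends on \textbf{restarts}. If a return to the hub ended the game
with a fixed payoff $v$, the entry at level $n$ would be worth $v+c^n\,\out[n]$.
This is within $2^{-n}$ of $v$, so an approximation algorithm could ignore all high
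levels. With restarts, a gain at any level can move the value from $\varepsilon$ to
$1-\varepsilon$. The reduction also uses \textbf{both players}, since the selection
in~\eqref{eq:sel} needs both $\max$ and $\min$. It therefore says nothing about
approximation for one-counter MDPs.

The restriction on $v$ in~\eqref{eq:key} cannot simply be dropped, because it is
decidable whether a value is positive. Our results also do not determine whether the
\textbf{value-1 problem} is decidable. That problem differs from almost-sure winning.
For an example, take registers $x\in R^+$ and $y\notin R^+$ with $E_x=x/2$,
$E_y=y/3$ and $E_\out=x+y$. Then $\out[n+1]=(1-v)2^{-n}-v\,3^{-n}$. Every $v<1$ is
accepted, so the value is~1, although Player~0 loses with positive probability from
each entry. If the two coefficients are exchanged, the graph stays the same and the
value drops to $\frac12$. An algorithm for the value-1 problem in games would thus
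have to compare rates of decay.

\begin{thebibliography}{99}

\bibitem{ABM07}
P.~A. Abdulla, N.~Ben Henda, and R.~Mayr.
Decisive Markov chains.
\emph{Logical Methods in Computer Science}, 3(4), 2007.

\bibitem{ACMS13}
P.~A. Abdulla, L.~Clemente, R.~Mayr, and S.~Sandberg.
Stochastic parity games on lossy channel systems.
In \emph{QEST}, 2013. arXiv:1305.5228.

\bibitem{BKKM14}
C.~Baier, J.~Klein, S.~Kl\"uppelholz, and S.~M\"arcker.
Computing conditional probabilities in Markovian models efficiently.
In \emph{TACAS}, 2014.

\bibitem{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration.
In \emph{ICALP}, 2019.

\bibitem{BBBFV}
N.~Bertrand, P.~Bouyer, T.~Brihaye, P.~Fournier, and P.~Vandenhove.
Decisiveness for countable MDPs and insights for NPLCSs and POMDPs.
arXiv:2008.10426.

\bibitem{BBE10}
T.~Br\'azdil, V.~Bro\v zek, and K.~Etessami.
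One-counter stochastic games.
In \emph{FSTTCS}, 2010.

\bibitem{BBEK13}
T.~Br\'azdil, V.~Bro\v zek, K.~Etessami, and A.~Ku\v cera.
Approximating the termination value of one-counter MDPs and stochastic games.
\emph{Information and Computation}, 222, 2013.

\bibitem{BBEKW10}
T.~Br\'azdil, V.~Bro\v zek, K.~Etessami, A.~Ku\v cera, and D.~Wojtczak.
One-counter Markov decision processes.
In \emph{SODA}, 2010.

\bibitem{CL89}
A.~Condon and R.~J. Lipton.
On the complexity of space bounded interactive proofs.
In \emph{FOCS}, 1989.

\bibitem{DM23}
M.~Dantam and R.~Mayr.
Approximating the value of energy-parity objectives in simple stochastic games.
In \emph{MFCS}, 2023. arXiv:2307.05762.

\bibitem{EWY10}
K.~Etessami, D.~Wojtczak, and M.~Yannakakis.
Quasi-birth-death processes, tree-like QBDs, probabilistic 1-counter automata, and
pushdown systems.
\emph{Performance Evaluation}, 67(9), 2010.

\bibitem{EY15}
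K.~Etessami and M.~Yannakakis.
Recursive Markov decision processes and recursive stochastic games.
\emph{Journal of the ACM}, 62(2), 2015.

\bibitem{Gol77}
L.~M. Goldschlager.
The monotone and planar circuit value problems are log space complete for P.
\emph{SIGACT News}, 9(2), 1977.

\bibitem{MSTW17}
R.~Mayr, S.~Schewe, P.~Totzke, and D.~Wojtczak.
MDPs with energy-parity objectives.
In \emph{LICS}, 2017. arXiv:1701.02546.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{PB24}
J.~Piribauer and C.~Baier.
Positivity-hardness results on Markov decision processes.
\emph{TheoretiCS}, 3, 2024.

\bibitem{SS95}
H.~T. Siegelmann and E.~D. Sontag.
On the computational power of neural nets.
\emph{Journal of Computer and System Sciences}, 50(1), 1995.

\bibitem{Wal01}
I.~Walukiewicz.
Pushdown processes: games and model-checking.
\emph{Information and Computation}, 164(2), 2001.

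\end{thebibliography}

\appendix
\section{Proofs of Lemmas}

\subsection*{Lemma~\ref{lem:super}}

Let $\pi$ choose a successor that minimizes $h$. Under $\pi$ and any $\sigma$, the
values of $h$ along the run, stopped at the first visit to $T$, form a non-negative
supermartingale. Since $h=1$ on $T$, the probability of reaching $T$ within $k$ steps
is at most $h(s)$. Now let $k\to\infty$.

\subsection*{Lemma~\ref{lem:horizon}}

With $k\ge1$ steps left, Player~0 chooses a successor that maximizes $h_{k-1}$. By
induction on $k$, this ensures probability at least $h_k(s)$. We have $h_0\le h_1$,
and $B$ is monotone, so the sequence is non-decreasing. Its limit $h$ therefore
satisfies $h(s)\le\val(s,T)$. Every state has finitely many successors, so $B$
commutes with pointwise limits, and $Bh=h$ outside $T$. Lemma~\ref{lem:super} gives
$\val(s,T)\le h(s)$.

\subsection*{Lemma~\ref{lem:periodic}}

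For $U\subseteq Q$, let $\varphi(U)$ be the set of $q\in Q$ such that, from $(q,1)$,
Player~0 a.s.\ wins the following objective: either the run reaches level~0 and
first does so in $U$, or it never reaches level~0 and satisfies $\Box\Diamond C$. We
claim that $W_{n+1}=\varphi(W_n)$ for all $n$.

Until it first reaches level $n$, a play from $(q,n+1)$ is a shifted copy of a play
from $(q,1)$. An a.s.\ winning strategy from $(q,n+1)$ never leaves $W$, so its
shifted copy shows that $q\in\varphi(W_n)$. Conversely, if $q\in\varphi(W_n)$,
Player~0 follows the shifted copy of a strategy that witnesses this. If the run
reaches level $n$, it is in $W$, and she continues with an a.s.\ winning strategy.

This proves the claim. Two of the sets $W_0,\dots,W_{2^{|Q|}}$ are equal, say $W_m$
and $W_{m+\ell}$ with $\ell\ge1$. By the claim, $W_{n+\ell}=W_n$ for all $n\ge m$.

\end{document}
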